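\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\OO{\mathcal{O}}
\newcommand\CC{\mathcal{C}}
\newcommand\mm{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Riemann--Roch equations without torsion and frameproof codes}
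\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a divisor on a curve of genus $g$ over a finite field, and let
$s$ be a fixed positive integer. We prove that $sD+G$ has no nonzero
section for almost every rational divisor class $D$, as soon as its degree
is at most $g-C\log^2 g$, where $C$ depends only on $s$. No hypothesis is
made on the characteristic, on the number of rational points or on the
$s$-torsion of the class group. It follows that, for all $q$ and $s$, there
are linear $q$-ary $s$-frameproof codes of asymptotic rate at least
$\frac1s-\frac1{A(q)}+\frac1{sA(q)}$, where $A(q)$ is Ihara's constant.
This removes the torsion term from Xing's bound and answers a question of
Randriambololona.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Frameproof codes were introduced by Boneh and Shaw \cite{BS98} for digital
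fingerprinting. Each user receives a codeword, and no small coalition
should be able to assemble the word of another user from the symbols that
it holds.

\begin{definition*}
A code $\CC\subseteq\F_q^n$ is \emph{$s$-frameproof} if, for all $c\in\CC$
and $c_1,\dots,c_s\in\CC\setminus\{c\}$, there is a position at which $c$
differs from each of $c_1,\dots,c_s$. We write $M_q(n,s)$ for the largest
size of such a code, and we set
\[R_q(s)\coloneqq\limsup_{n\to\infty}\frac1n\log_q M_q(n,s).\]
\end{definition*}

A linear code is $s$-frameproof exactly when the supports of any $s$
nonzero codewords have a common element. One always has $R_q(s)\le 1/s$
(see \cite{Bl03}), and over large alphabets the best lower bounds come from
algebraic curves. They involve Ihara's constant $A(q)$, the upper limit of
$\#X(\F_q)/g$ over the curves $X/\F_q$ whose genus $g$ tends to infinity.
This constant is positive, and it equals $\sqrt q-1$ when $q$ is a square
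\cite[Chapter~7]{St09}.

The construction is due to Xing \cite{Xi02}. Let $P_1,\dots,P_n$ be
rational points of $X$, and let $D$ be a divisor such that the
Riemann--Roch space $L(sD-P_1-\dots-P_n)$ is zero. A product of $s$ nonzero
functions of $L(D)$ cannot vanish at all the $P_i$, so the evaluation code
of $L(D)$ is $s$-frameproof. One wants the degree of $D$ to be as large as
possible. This is an instance of a \emph{Riemann--Roch equation} in the
sense of Cascudo, Cramer and Xing \cite{CCX14}: given $s$ and a divisor
$G$, find a rational divisor $D$ of prescribed degree with
\begin{equation}\label{eq:RR}
L(sD+G)=0.
\end{equation}

\subsection*{Motivations}

By the Riemann--Roch theorem, Equation~\eqref{eq:RR} forces
$\deg(sD+G)\le g-1$. Over an algebraically closed field this condition is
also sufficient, because every class of degree zero is divisible by $s$.
Over $\F_q$, the multiples of $s$ form a subgroup of the class group whose
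index can be exponential in $g$, and a coset of this subgroup could
conceivably consist of effective classes only. Xing bounds the index by
$s^{2g}$ and counts effective divisors. This solves \eqref{eq:RR} up to
degree about $(1-2\log_q s)g$, and gives
\begin{equation}\label{eq:Xing}
R_q(s)\ge\frac1s-\frac1{A(q)}+\frac{1-2\log_q s}{sA(q)}.
\end{equation}

The term $2\log_q s$ may be replaced by the growth rate of the $s$-torsion
along an optimal family of curves \cite{Ra10,CCX14}. This quantity is
called the torsion limit in \cite{CCX14}, where upper bounds for it are
established. Randriambololona \cite{Ra10,Ra13} raised the question whether
the term can be dropped altogether. In \cite{Ra13} he showed that it can
for $s=2$, provided that $A(q)$ is large enough ($A(q)>4$ suffices). As far
as we know, the question has remained open for general $s$.

\subsection*{Our contribution}

We answer the question for all $q$ and $s$.

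\begin{theorem*}
For every prime power $q$ and every integer $s\ge2$, we have
\[R_q(s)\ge\frac1s-\frac1{A(q)}+\frac1{sA(q)},\]
and the bound already holds for linear codes.
\end{theorem*}

We do not bound the torsion. We show instead that, on any curve over any
finite field, it has almost no effect on the solvability of
\eqref{eq:RR}. Among the classes $D$ of a given degree, the proportion for
which $L(sD+G)\neq0$ is at most
\begin{equation}\label{eq:intro}
q^{-(g-\delta)/s+O(s\log^2(2s(g+1)))},\qquad\text{where }\delta=\deg(sD+G),
\end{equation}
with an absolute implied constant (Corollary~\ref{cor:line}). This is a
special case of a descent principle for vector bundles: if one twist
$E(sD_0)$ defined over $\overline\F_q$ has no sections, then the same is
true of almost all rational twists $E(sD)$ of slightly smaller degree
(Theorem~\ref{th:main}).

The proof follows the image of $H^0(E(sD))$ in the space of jets of length
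$s$ at a place $P$. This image grows with $D$ inside a space of small
dimension, so in some degree it rarely changes when a small effective
divisor is added to $D$. Weil's bound then shows that it is constant on
most of the corresponding part of the ray class group modulo $sP$. A
constant value must be stable under multiplication by $s$-th powers of
functions. When $s$ is prime to the characteristic, it is therefore a
module over the local ring at $P$. Serre duality shows that this cannot
happen at many places unless there are no sections at all.

\subsection*{Organisation of the paper}

Section~\ref{sec:ray} contains what we need about random walks on ray class
groups. The descent principle is proved in Section~\ref{sec:bundles}, where
it is also applied to systems of Riemann--Roch equations. The codes are
constructed in Section~\ref{sec:codes}. Section~\ref{sec:conclusion}
relates our method to earlier ones and lists some open questions.

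\section{Ray class groups}\label{sec:ray}

In the whole paper, $k=\F_q$ has characteristic $p$, and $X$ is a smooth,
projective, geometrically irreducible curve of genus $g$ over $k$, with
function field $K$. Divisors are defined over $k$ unless we say otherwise.
For a place $P$, we denote by $\OO_P$ its local ring and by $t_P$ a
uniformizer.

\subsection{Consequences of the Riemann hypothesis}

Let $\mm$ be an effective divisor. The \emph{ray class group} $\Cl_\mm$ is
the group of divisors whose support avoids that of $\mm$, modulo the
divisors of the functions $f\equiv1\pmod\mm$. For $\mm=0$ it is the usual
class group $\Pic$. For every $d\in\Z$, the set $\Cl_\mm^d$ of classes of
degree $d$ is finite and nonempty. The natural map $\Cl^d_\mm\to\Pic^d$ is
surjective and its fibres have the same size. We write $\mu$ for the
uniform probability measure on any of these sets.

We use the following three forms of Weil's theorem.
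\begin{enumerate}[(W1)]
\item For $e\ge1$, we have $\#X(\F_{q^e})>q^e-2gq^{e/2}$
\cite[\S5.2]{St09}.
\item The number of places of degree $f$ is at least
$\big(q^f-(2+7g)q^{f/2}\big)/f$ \cite[Cor.~5.2.10]{St09}.
\item Let $\xi$ be a character of $\Cl_\mm$ of finite order which is
nontrivial on $\Cl^0_\mm$. The product $\prod_P(1-\xi(P)T^{\deg P})^{-1}$
over the places outside $\mm$ is a polynomial of degree at most
$2g-2+\deg\mm$, and its inverse roots have modulus at most $\sqrt q$
\cite[Chapter~9]{Ro02}.
\end{enumerate}
In (W3) the character need not be primitive, since the omitted Euler
factors only contribute inverse roots of modulus $1$.

\subsection{Adding a random effective divisor}

Let $e\ge1$ be such that $q^{e/2}>2g$. Pick a point of $X(\F_{q^e})$
uniformly at random, let $P$ be the place below it, and set
\[Z_e\coloneqq\frac e{\deg P}\,P.\]
This is a random effective divisor of degree $e$. In this subsection we
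assume that no place in the support of $\mm$ has degree dividing $e$, so
that $Z_e$ has a class in $\Cl^e_\mm$. We put
\begin{equation}\label{eq:lambda}
\lambda\coloneqq\frac{2g+\deg\mm}{q^{e/2}-2g}.
\end{equation}
We let $D$ be uniform in $\Cl^d_\mm$ and independent of $Z_e$. Then $D+Z_e$
is uniform in $\Cl^{d+e}_\mm$.

The next lemma is the familiar passage from character sums to the expansion
of Cayley graphs, as in \cite{Ch89,JMV09}.

\begin{lemma}\label{lem:mixing}
For all $S\subseteq\Cl^d_\mm$ and $T\subseteq\Cl^{d+e}_\mm$, we have
\[\big|\Pr[D\in S,\ D+Z_e\in T]-\mu(S)\mu(T)\big|
\le\lambda\sqrt{\mu(S)\mu(T)}.\]
\end{lemma}

\begin{proof}
Fix a class $D_1$ of degree one. Subtracting multiples of $D_1$ identifies
each $\Cl_\mm^j$ with the group $\Cl^0_\mm$. Let $\xi$ be a nontrivial
character of this group, extended to $\Cl_\mm$ by $\xi(D_1)=1$. The
logarithmic derivative of the product in (W3) gives
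\[\Big|\sum_{\deg P\,\mid\, e}\deg P\cdot\xi(P)^{e/\deg P}\Big|
\le(2g+\deg\mm)\,q^{e/2}.\]
The sum on the left is $\#X(\F_{q^e})\cdot\EE\,\xi(Z_e)$, so
$|\EE\,\xi(Z_e)|\le\lambda$ by (W1). Now expand the indicator functions of
$S$ and $T$ in characters. The trivial character contributes $\mu(S)\mu(T)$
to the probability. The others contribute at most
$\lambda\sum_\xi|\widehat{1_S}(\xi)|\,|\widehat{1_T}(\xi)|$ in absolute
value, and we conclude by the Cauchy--Schwarz inequality and Parseval's
identity.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\Phi$ be a map from $\Cl_\mm$ to an arbitrary set, and let
$\eta=\Pr[\Phi(D)\ne\Phi(D+Z_e)]$. Then $\Phi$ is constant on a subset of
$\Cl^d_\mm$ of measure at least $1-\eta-\lambda$.
\end{lemma}

\begin{proof}
Let $S_v\subseteq\Cl^d_\mm$ and $T_v\subseteq\Cl^{d+e}_\mm$ be the sets on
which $\Phi$ takes the value $v$. By Lemma~\ref{lem:mixing} and the
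Cauchy--Schwarz inequality,
\[1-\eta\le\sum_v\mu(S_v)\mu(T_v)+\lambda\sum_v\sqrt{\mu(S_v)\mu(T_v)}
\le\max_v\mu(S_v)+\lambda.\qedhere\]
\end{proof}

\section{Twists of vector bundles}\label{sec:bundles}

\subsection{Vector bundles on curves}

Let $E$ be a vector bundle on $X$. Its generic fibre $E_K$ is a $K$-vector
space, in which each stalk $E_P$ is an $\OO_P$-lattice. For a divisor
$D=\sum n_PP$, the twist $E(D)$ has stalks $t_P^{-n_P}E_P$, and
\[H^0(E(D))=\bigcap_P t_P^{-n_P}E_P\subseteq E_K.\]
For the trivial line bundle, this is the space $L(D)$. A $K$-subspace $W$
of $E_K$ defines a subbundle $E_W$, whose stalk $E_P\cap W$ is a direct
summand of $E_P$.

We recall the Riemann--Roch formula
\[\chi(E)\coloneqq\dim H^0(E)-\dim H^1(E)=\deg E-(g-1)\rk E.\]
Serre duality identifies the dual of $H^1(E)$ with $\Hom(E,\omega)$,
functorially in $E$, where $\omega$ is the canonical bundle.

\begin{lemma}\label{lem:few}
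Let $F$ be a vector bundle of rank $\rho\ge1$ such that $\chi(F)\le0$ and
$H^0(F)$ spans $F_K$ over $K$.
\begin{enumerate}[(i)]
\item For all but at most $\rho g$ places $P$, the space $H^0(F)$ generates
the $\OO_P$-module $F_P$.
\item There is a morphism $F\to\omega$ which is surjective on the stalks at
all but at most $2g$ places.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\rho$ sections which are linearly independent over $K$. They
form a basis of $F_P$ unless their exterior product vanishes at $P$. This
product is a nonzero section of a line bundle of degree
$\deg F\le\rho(g-1)$.

(ii) We have $\dim H^1(F)\ge\dim H^0(F)>0$, so there is a nonzero morphism
$u\colon F\to\omega$. Since $H^0(F)$ spans $F_K$, some section of $F$ is
mapped to a nonzero section of $\omega$. The latter has at most $2g$ zeros,
and $u$ is surjective at every other place.
\end{proof}

\begin{definition}\label{def:kappa}
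For an integer $N\ge1$, let $e(N)$ be the least positive integer $e$ such
that
\[q^{e/2}\ge20N(g+e+1),\]
and set $\kappa(N)\coloneqq33N\,e(N)\,(e(N)+1)$.
\end{definition}

Since $q\ge2$, we have $\kappa(N)=O\big(N\log^2(2N(g+1))\big)$ with an
absolute implied constant. We can now state the descent principle.

\begin{theorem}\label{th:main}
Let $E$ be a vector bundle of rank $r\ge1$ on $X$, and let $s\ge1$. Assume
that there is a divisor $D_0$ of degree $d_0$ on $X_{\bar k}$ such that
$H^0(X_{\bar k},E(sD_0))=0$. Then, for every $d\in\Z$,
\[\mu\big\{D\in\Pic^d \ :\ H^0(E(sD))\ne0\big\}\le q^{\,d-d_0+\kappa(rs)}.\]
\end{theorem}

The hypothesis is used in one way only. If $F$ is a subbundle of $E$, then
$F(sD_0)$ has no sections, so its Euler characteristic is not positive.
Hence
\begin{equation}\label{eq:chi}
\chi(F(sD))\le0\quad\text{for every subbundle $F\subseteq E$ and every $D$
with $\deg D\le d_0$.}
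\end{equation}

\subsection{Two monotone invariants}\label{ssec:invariants}

In this subsection and the next one, we are in the situation of
Theorem~\ref{th:main} and we assume moreover that $p$ does not divide $s$.
We write $e=e(rs)$, and we let $\Pi$ be the set of places of degree
$f\coloneqq e+1$. Since $q^{f/2}\ge20rs(g+f)\ge2(2+7g)$, we get from (W2)
that
\begin{equation}\label{eq:Pi}
\#\Pi\ge\frac{q^f}{2f}\ge200\,r(g+1).
\end{equation}
For $P\in\Pi$, the degree of $P$ does not divide $e$. Thus
Lemma~\ref{lem:rigid} applies to the modulus $\mm=sP$, with
\begin{equation}\label{eq:small}
\lambda\le\frac{2s(g+f)}{18s(g+f)}<\frac18.
\end{equation}

\begin{definition}
For a divisor $D$, let $W(D)\subseteq E_K$ be the $K$-linear span of
$H^0(E(sD))$. If $P\in\Pi$ is not in the support of $D$, let $U_P(D)$ be
the image of $H^0(E(sD))$ in $E_P/t_P^sE_P$. We set
$\Phi_P(D)\coloneqq(W(D),U_P(D))$.
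\end{definition}

Note that $U_P(D)$ is only a $k$-subspace. For $x\in K^\times$, we have
$H^0(E(s(D-\dv x)))=x^sH^0(E(sD))$. Therefore $W(D)$ depends only on the
class of $D$ in $\Pic$, and
\begin{equation}\label{eq:equiv}
U_P(D-\dv x)=x^s\,U_P(D)\qquad\text{for }x\in\OO_P^\times.
\end{equation}
In particular, $\Phi_P$ is well defined on $\Cl_{sP}$. Both $W(D)$ and
$U_P(D)$ can only grow when an effective divisor prime to $P$ is added to
$D$.

\begin{lemma}\label{lem:plateau}
There is an integer $a$ with $d_0-32rsef\le a\le d_0$ and the following
property. For at least three quarters of the places $P\in\Pi$, the map
$\Phi_P$ is constant on a subset of $\Cl^a_{sP}$ of measure at least $5/8$.
\end{lemma}

\begin{proof}
For $d\in\Z$, set
\[\psi(d)\coloneqq\EE\big[\dim_KW(D)+\dim_kU_P(D)\big],\]
where $P$ is uniform in $\Pi$ and $D$ is uniform in $\Cl^d_{sP}$. We have
$0\le\psi(d)\le r+rsf\le2rsf$. By telescoping, one of the integers
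$a=d_0-je$ with $1\le j\le32rsf$ satisfies $\psi(a+e)-\psi(a)\le1/16$.

For $P\in\Pi$, let $\eta_P$ be the probability that
$\Phi_P(D)\ne\Phi_P(D+Z_e)$, where $D$ is uniform in $\Cl^a_{sP}$. When
$Z_e$ is added, the sum of the two dimensions does not decrease, and it
increases by at least one if $\Phi_P$ changes. So the average of $\eta_P$
over $\Pi$ is at most $1/16$, and $\eta_P\le1/4$ for at least three
quarters of the places. For these, Lemma~\ref{lem:rigid} and
\eqref{eq:small} give a subset of measure at least $1-1/4-1/8$.
\end{proof}

\begin{lemma}\label{lem:module}
Let $P\in\Pi$. If $U_P$ takes the value $U$ on more than half of
$\Cl^a_{sP}$, then $U$ is an $\OO_P$-submodule of $E_P/t_P^sE_P$.
\end{lemma}

\begin{proof}
Let $x\in\OO_P^\times$. Subtracting $\dv x$ permutes $\Cl^a_{sP}$, so there
is a class $D$ with $U_P(D)=U_P(D-\dv x)=U$. By \eqref{eq:equiv}, we get
$x^sU=U$. Hence $U$ is stable under the $k$-linear span $B$ of the $s$-th
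powers of units in the ring $R=\OO_P/t_P^s\OO_P$. It remains to see that
the subring $B$ is all of $R$.

The multiplicative group $1+t_PR$ is a $p$-group and $s$ is prime to $p$,
so each of its elements is an $s$-th power. Therefore $B$ contains $t_PR$.
The image of $B$ in the residue field $\F_{q^f}$ is a subfield with at
least $(q^f-1)/s$ elements. This number exceeds $q^{f/2}$ because
$q^{f/2}>s+1$, so the subfield is not proper.
\end{proof}

\subsection{Multipliers prime to the characteristic}

\begin{proposition}\label{prop:vanish}
Let $a$ be as in Lemma~\ref{lem:plateau}. Then $H^0(E(sD))=0$ for all $D$
in a subset of $\Pic^a$ of measure at least $5/8$.
\end{proposition}

\begin{proof}
We call \emph{stable} the places provided by Lemma~\ref{lem:plateau}. For a
stable place $P$, the first component of the majority value of $\Phi_P$ is
a subspace $W$ such that $W(D)=W$ on a subset of $\Pic^a$ of measure at
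least $5/8$. There can be only one such subspace, so $W$ does not depend on
$P$. We must show that $W=0$. Suppose not, and let $F=E_W$.

If $D\in\Pic^a$ satisfies $W(D)=W$, then $H^0(F(sD))=H^0(E(sD))$, and this
space spans $F_K$. In view of \eqref{eq:chi}, Lemma~\ref{lem:few} then
applies to $F(sD)$. We say that a pair $(D,P)\in\Pic^a\times\Pi$ is
\emph{good} if $W(D)=W$ and the restriction map
\begin{equation}\label{eq:restr}
H^0(F(sD))\longrightarrow F(sD)_P\,/\,t_P^s\,F(sD)_P
\end{equation}
is surjective. This condition does not depend on the divisor chosen in the
class. We shall obtain two incompatible bounds for the proportion $\gamma$
of good pairs.

\smallskip
\emph{Lower bound.} Pick $P$ uniformly in $\Pi$ and $D$ uniformly in
$\Cl^a_{sP}$. The resulting pair is uniform in $\Pic^a\times\Pi$. With
probability at least $\frac34\cdot\frac58=\frac{15}{32}$, the place $P$ is
stable and $\Phi_P(D)$ is the majority value. In that case $W(D)=W$, and by
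Lemma~\ref{lem:module} the image $U_P(D)$ of \eqref{eq:restr} is an
$\OO_P$-submodule of $F_P/t_P^sF_P\subseteq E_P/t_P^sE_P$. The pair is then
good unless $H^0(F(sD))$ fails to generate $F(sD)_P$. For each class with
$W(D)=W$, this failure occurs for at most $rg$ places, by
Lemma~\ref{lem:few}(i). Hence
\[\gamma\ge\frac{15}{32}-\frac{rg}{\#\Pi}.\]

\emph{Upper bound.} The map $(D,P)\mapsto(D-P,P)$ is a bijection from
$\Pic^a\times\Pi$ to $\Pic^{a-f}\times\Pi$. Fix a divisor $B$ of degree
$a-f$, and let $\Pi_B$ be the set of places $P\in\Pi$ for which $(B+P,P)$
is good. We claim that $\#\Pi_B\le2g+1$.

Let $P\in\Pi_B$. The quotient $F(sB+sP)/F(sB)$ is supported at $P$, and
$H^0(F(sB+sP))$ surjects onto it. By the long exact sequence of cohomology,
the map
\[H^1(F(sB))\longrightarrow H^1(F(sB+sP))\]
is bijective. Dually, every morphism $F(sB)\to\omega$ extends to
$F(sB+sP)$. It therefore maps $F(sB)_P$ into $t_P^s\omega_P$. In other
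words, no morphism $F(sB)\to\omega$ is surjective at a place of $\Pi_B$.

If $\Pi_B$ is not empty, choose $P_1\in\Pi_B$ and let
$u\colon F(sB+sP_1)\to\omega$ be given by Lemma~\ref{lem:few}(ii). The
bundles $F(sB)$ and $F(sB+sP_1)$ agree away from $P_1$, so the restriction
of $u$ to $F(sB)$ is surjective at all but at most $2g+1$ places. This
proves the claim, and it follows that $\gamma\le(2g+1)/\#\Pi$.

\smallskip
Together with \eqref{eq:Pi}, the two bounds give
\[\frac{15}{32}\le\frac{rg+2g+1}{\#\Pi}\le\frac3{200},\]
which is absurd. So $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} when $p\nmid s$]
Let $S\subseteq\Pic^d$ be the set of classes with $H^0(E(sD))\ne0$, let $a$
be as above, and put $m=a-d$. Since $e-m\le d-d_0+33rsef$, it is enough to
prove that $\mu(S)\le q^{e-m}$. This is trivial if $m<e$, so we assume
$m\ge e$.

Let $T\subseteq\Pic^a$ be the set of classes with $H^0(E(sD))=0$. Then
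$\mu(T)\ge5/8$ by Proposition~\ref{prop:vanish}. If $D\in S$, then $D+Z_m$
is not in $T$, because $Z_m$ is effective. Lemma~\ref{lem:mixing}, applied
with $\mm=0$ and with $m$ in place of $e$, yields
\[\mu(S)\mu(T)\le\Big(\frac{2g}{q^{m/2}-2g}\Big)^2\le16g^2q^{-m}.\]
As $q^e\ge400g^2$, we conclude that $\mu(S)\le q^{e-m}$.
\end{proof}

\subsection{Arbitrary multipliers}

Lemma~\ref{lem:module} uses that $s$ is prime to $p$. We move the $p$-part
of $s$ into the rank of the bundle by taking a direct image under
Frobenius, a device which goes back to Raynaud \cite{Ray82}. This is why
vector bundles are needed even if one is only interested in divisors.

\begin{proof}[Proof of Theorem~\ref{th:main} in general]
Write $s=Qs'$, where $Q$ is a power of $p$ and $p\nmid s'$. Since $k$ is
perfect, $K'=\{x^Q:x\in K\}$ is the function field of a curve $X'$ of genus
$g$ over $k$, and the inclusion $K'\subseteq K$ defines a purely
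inseparable morphism $\varphi\colon X\to X'$ of degree $Q$. Both over $k$
and over $\bar k$, the map $\varphi_*$ is a degree-preserving bijection on
divisors, and it satisfies
\[\varphi^*\varphi_*D=QD,\qquad\varphi_*(\dv_Xx)=\dv_{X'}(x^Q).\]
In particular, it induces a bijection $\Pic^d(X)\to\Pic^d(X')$.

The sheaf $E'=\varphi_*E$ is a vector bundle of rank $rQ$ on $X'$. By the
projection formula,
\[H^0\big(X',E'(s'\varphi_*D)\big)=H^0\big(X,E(sD)\big),\]
and likewise over $\bar k$. Hence $(X',E',s')$ satisfies the hypothesis of
the theorem, with the divisor $\varphi_*D_0$ of degree $d_0$. The case
already proved gives the required bound, because $(rQ)s'=rs$.
\end{proof}

\subsection{Riemann--Roch equations}

\begin{corollary}\label{cor:line}
Let $G$ be a divisor on $X$, let $s$ be a nonzero integer, and let
$d\in\Z$. Put $\delta=sd+\deg G$. Then
\[\mu\big\{D\in\Pic^d\ :\ L(sD+G)\ne0\big\}
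\le q^{\,(\delta-g)/|s|+\kappa(|s|)+1}.\]
\end{corollary}

\begin{proof}
Changing $D$ into $-D$ if necessary, we may assume $s>0$. Let
$d_0=\lfloor(g-1-\deg G)/s\rfloor$. Over $\bar k$ there is a class without
sections in every degree up to $g-1$, and multiplication by $s$ is
surjective on the Jacobian. So there is a divisor $D_0$ of degree $d_0$ on
$X_{\bar k}$ with $L(sD_0+G)=0$. We apply Theorem~\ref{th:main} to the line
bundle $\OO_X(G)$, and observe that $d-d_0\le(\delta-g)/s+1$.
\end{proof}

Since the corollary bounds a proportion, a union bound solves several
equations at once.

\begin{corollary}\label{cor:system}
Let $G_1,\dots,G_u$ be divisors, let $s_1,\dots,s_u$ be nonzero integers,
and let $d\in\Z$. Put $\delta_i=s_id+\deg G_i$. If
\[\sum_{i=1}^uq^{\,(\delta_i-g)/|s_i|+\kappa(|s_i|)+1}<1,\]
then there is a divisor $D$ of degree $d$ such that $L(s_iD+G_i)=0$ for all
$i$.\qed
\end{corollary}

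Thus, for fixed $s_1,\dots,s_u$ and $g\ge2$, the system has a solution if
$\delta_i\le g-C\log^2g$ for all $i$, where $C$ depends only on the $s_i$.
It has none if $\delta_i\ge g$ for some $i$. For one equation on a curve
with very many rational points, a direct argument closes the remaining gap.

\begin{proposition}\label{prop:many}
Let $s\ge1$, and assume that $\#X(k)>s^2g$. If $sd+\deg G\le g-1$, then
there is a divisor $D$ of degree $d$ with $L(sD+G)=0$.
\end{proposition}

\begin{proof}
We may assume that $g\ge1$ and, after adding to $G$ a nonnegative multiple
of a rational point $P_0$, that $sd+\deg G=g-1$. The morphism from $X^g$ to
the Picard variety of degree $g-1$ given by
\[(x_1,\dots,x_g)\longmapsto s\big(x_1+\dots+x_g+(d-g)P_0\big)+G\]
is surjective. The theta divisor $\Theta$, which consists of the effective
classes, therefore pulls back to the zero locus of a nonzero section
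$\sigma$ of a line bundle on $X^g$. In the Jacobian, $[s]^*\Theta$ is
numerically equivalent to $s^2\Theta$, and $\Theta\cdot X=g$ \cite{Mi86}.
So this line bundle has degree $s^2g$ on every curve obtained by fixing all
the coordinates but one. If $\sigma$ vanished on $X(k)^g$, it would vanish
on $X\times X(k)^{g-1}$, then on $X^2\times X(k)^{g-2}$, and eventually on
$X^g$. Hence some point of $X(k)^g$ is mapped outside $\Theta$.
\end{proof}

\section{Frameproof codes}\label{sec:codes}

\subsection{The construction}

Let $P_1,\dots,P_n$ be distinct rational points of $X$, and let $D$ be a
divisor whose support avoids them. We consider the code
\[\CC(D)\coloneqq\big\{(x(P_1),\dots,x(P_n))\ :\ x\in L(D)\big\}
\subseteq\F_q^n.\]
At no extra cost, we can ask that the supports of any $s$ nonzero codewords
have at least $w$ common elements. The frameproof property is the case
$w=1$.

\begin{theorem}\label{th:codes}
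Let $s\ge1$ and $1\le w\le n$. There is a divisor $D$ such that the
supports of any $s$ nonzero words of $\CC(D)$ have at least $w$ common
elements, and
\[\dim\CC(D)\ge\frac{n-w+1}s-\Big(1-\frac1s\Big)g
-\log_q\binom n{w-1}-\kappa(s)-1.\]
\end{theorem}

\begin{proof}
Set
\[\tau\coloneqq\frac{n-w+1+g}s-\log_q\binom n{w-1}-\kappa(s)-1,
\qquad d\coloneqq\lceil\tau\rceil-1.\]
Consider the equations $L(sD-\sum_{i\in I}P_i)=0$, where $I$ runs over the
subsets of $\{1,\dots,n\}$ of size $n-w+1$. For this system, the sum in
Corollary~\ref{cor:system} equals $q^{d-\tau}<1$. So there is a solution
$D$ of degree $d$, and we may move it in its class so that its support
avoids the $P_i$.

A nonzero function of $L(sD)$ then vanishes at no more than $n-w$ of the
$P_i$. This applies to any product of $s$ nonzero functions of $L(D)$,
which proves the assertion on supports. Taking the $s$ functions equal, we
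see that the evaluation map is injective on $L(D)$. By the Riemann--Roch
theorem, $\dim\CC(D)\ge d+1-g\ge\tau-g$.
\end{proof}

\subsection{Asymptotic behaviour}

For $0\le\theta<1$, we write
$H(\theta)=-\theta\log_q\theta-(1-\theta)\log_q(1-\theta)$, with $H(0)=0$.

\begin{theorem}\label{th:asymptotic}
Let $q$ be a prime power, let $s\ge2$, and let $0\le\theta<1$. There is a
sequence of linear codes over $\F_q$, of length $n\to\infty$, in which the
supports of any $s$ nonzero words have more than $\theta n$ common
elements, and whose rate is at least
\[\frac{1-\theta}s-\frac1{A(q)}+\frac1{sA(q)}-H(\theta)-o(1).\]
\end{theorem}

\begin{proof}
Take a sequence of curves with $g\to\infty$ and $\#X(k)/g\to A(q)$. Apply
Theorem~\ref{th:codes} with $n=\#X(k)$ and $w=\lfloor\theta n\rfloor+1$. We
have $\log_q\binom n{w-1}=(H(\theta)+o(1))n$ and
$\kappa(s)=O(\log^2g)=o(n)$. Dividing by $n$ gives the result.
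\end{proof}

The case $\theta=0$ is the theorem stated in the Introduction.

\begin{remark}
Take $q=121$ and $s=3$, so that $A(q)=10$. The bound \eqref{eq:Xing} is
approximately $0.2514$. It falls below the usual probabilistic bound
$-\frac1s\log_q\big(1-(1-1/q)^s\big)\approx0.2575$.
Theorem~\ref{th:asymptotic} gives $R_{121}(3)\ge4/15\approx0.2667$, which
exceeds both.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

For fixed multipliers, the degrees in which a finite system of
Riemann--Roch equations can be solved over $\F_q$ are the same as over
$\overline\F_q$, up to $O(\log^2g)$. The torsion of the class group
therefore costs nothing in the asymptotic rate of Xing's codes.

\subsection{Comparison with earlier methods}

The counting argument of \cite{Xi02,CCX14} bounds the proportion in
Corollary~\ref{cor:line} by the proportion of effective classes of degree
$\delta$, multiplied by the order of the rational $s$-torsion. When this
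order is exponential in $g$, the bound is trivial on a range of degrees of
length proportional to $g$. The bound \eqref{eq:intro} covers that range,
apart from its last $O(\log^2g)$ degrees. On the other hand, it decreases
only like $q^{\delta/s}$, so counting can still be better for small
$\delta$. We stress that our results say nothing about the torsion limit
itself, and in particular do not show that it vanishes.

Randriambololona \cite{Ra13} builds $D$ by adding rational points one at a
time, after bounding the number of points that must be avoided at each
step. His method is constructive and reaches the optimal degree, but it is
carried out for $s=2$ and needs many rational points.
Proposition~\ref{prop:many} extends the resulting existence statement to
all $s$. Theorem~\ref{th:main} needs no rational point at all.

The combination of monotonicity and symmetry in
Subsection~\ref{ssec:invariants} is reminiscent of the sharp threshold
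argument by which Kudekar et al.\ \cite{KKM17} proved that Reed--Muller
codes achieve capacity on erasure channels. Here the threshold comes from
the expansion of ray class groups. The use of a large supply of small
primes to control the $s$-th powers in a class group appears in the work of
Ellenberg and Venkatesh \cite{EV07}.

\subsection{Perspectives}

We do not know whether the loss $O(\log^2g)$ can be reduced to a constant
depending only on $s$. It would also be useful to replace the exponent
$(\delta-g)/s$ of Corollary~\ref{cor:line} by $\delta-g+o(g)$. This would
divide the term $H(\theta)$ of Theorem~\ref{th:asymptotic} by $s$, and it
would be relevant to the systems with exponentially many equations that
arise in arithmetic secret sharing \cite{CCX14}. Finally, our proof shows
that a random class is a solution, but it gives no deterministic way of
finding one.

\end{document}
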